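# The Tracy–Widom law and the Lee–Yang zeros of one-dimensional directed polymers at complex replica number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replica partition function $\overline{Z^N}$ of a directed polymer of length $L$ in a $\delta$-correlated potential is studied at complex replica number $N$. In the sector $|\arg N|\le\pi/6$ it is shown to equal $\Gamma(1+N)$ times the Laplace transform of the Tracy–Widom distribution, with an error of order $L^{-4/3}$ on the natural scale. The estimate is uniform from $N=0$ to $|N|=\infty$, and the sector cannot be enlarged. Just outside it, the states with $M=2,3,\dots$ equal clusters of complex size $N/M$ dominate one after another. These regimes are separated by curves of zeros, and the $M$-th curve carries the fraction $M^{-2}-(M+1)^{-2}$ of all zeros. This determines the replica free energy in the whole complex plane.

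**Contents**

- I. Introduction
- II. Mapping to clusters of complex size
- III. Replica partition function in the complex plane
- IV. Conclusions
- Appendix A: Cluster terms at complex $s$
- Appendix B: Integration over $s$
- Appendix C: Fredholm determinant on the real axis

## I. Introduction

An elastic string in a quenched random potential is the standard example of a system with non-Gaussian free energy fluctuations. In one dimension its energy is

$$
\mathcal H[\phi,V]=\int_0^L d\tau\,\Big\{\tfrac12(\partial_\tau\phi)^2+V[\phi(\tau),\tau]\Big\},\qquad \phi(0)=\phi(L)=0 ,
$$

where $V$ is Gaussian white noise of strength $u_0$. At inverse temperature $\beta$ the only dimensionless parameter is $t=\beta^5u_0^2L$. In these units the partition function is $\mathcal Z(t,0)$, where $\mathcal Z$ is the Itô solution of $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\xi\mathcal Z$ with unit white noise $\xi$ and $\mathcal Z(0,x)=\delta(x)$. We remove the extensive part of the free energy and set

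$$
Z=e^{t/24}\mathcal Z(t,0),\qquad \gamma=(t/2)^{1/3},\qquad \nu=\gamma N .
$$

An overline denotes the disorder average.

As $t\to\infty$, the variable $\gamma^{-1}\ln Z$ converges in law to a variable $\chi$ with the Tracy–Widom (TW) distribution $F_2$ [5]. Dotsenko [1] and Calabrese, Le Doussal and Rosso [2] derived this by summing over the Bethe states of $N$ attractive bosons. It was also obtained in [3], and proved in [4]. In replica language it says that $\overline{Z^N}$ approaches

$$
\Phi(\nu)=\int e^{\nu s}\,dF_2(s)
$$

in the shrinking window $|N|\lesssim t^{-1/3}$. At fixed positive integer $N$ one has instead Kardar's ground state result $\ln\overline{Z^N}\simeq tN^3/24$ [6]. The limits $N\to0$ and $t\to\infty$ do not commute [7]. The continuation from integer to complex $N$ is ambiguous, and Ref. [1] had to bypass it.

Several parts of the real $N$ axis have been understood since then.

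- Das and Tsai [8] extended Kardar's exponent to real $N>0$. They isolated the trace term of the Fredholm expansion and showed that it dominates as $t\to\infty$ on compact subsets of $(0,\infty)$.
- The lower tail of $\ln Z$, which governs $N<0$, was analysed in [10, 11].
- Finite-time expansions around $F_2$ at fixed argument, including a Gumbel-type leading correction, were computed in [3, 9].

Zeros of $\overline{Z^N}$ in the complex $N$ plane have been used to study spin glasses [12]. For the continuum polymer we know of no earlier asymptotics at complex $N$ outside the TW window.

The present paper treats the true, entire function $N\mapsto\overline{Z^N}$. Put

$$
g(\nu)=\frac{e^{\nu^3/12}}{2\sqrt\pi\,\nu^{3/2}},\qquad w(z)=\frac{\pi z}{\sin\pi z}.
$$

Throughout, $t\ge2$, that is $\gamma\ge1$. **All constants and error terms are uniform in $t$.** They may depend on auxiliary parameters such as $A$, $M$, $m$.

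**Theorem 1 (uniform Tracy–Widom law).** *For all $N$ with $|\arg N|\le\pi/6$,*

$$
\left|\frac{\overline{Z^N}}{\Gamma(1+N)}-\Phi(\nu)\right|\le C\,t^{-4/3}\,\frac{|e^{\nu^3/12}|}{(1+|\nu|)^{5/2}} . \tag{1}
$$

*If also $|\nu|\ge1$, each of the two terms on the left equals $g(\nu)[1+O(|\nu|^{-9})]$.*

So $\Phi$ has at most finitely many zeros in the sector. Outside fixed neighbourhoods of them, and in particular for **all** real $N\ge0$,

$$
\overline{Z^N}=\Gamma(1+N)\,\Phi(\gamma N)\,\big[1+O(t^{-4/3})\big].
$$

The TW limit and Kardar's formula are the two ends of this statement. Its form, a reference transform times a residual function, is borrowed from the theory of mod-$\phi$ convergence [13].

To describe the boundary of the sector, define

$$
B_M=c_M\,\nu^{3/2-3M^2}\,w(N/M)^{M^2}\exp\Big(\frac{\nu^3}{12M^2}\Big),\qquad
c_M=\frac{\sqrt\pi\,M^{3M^2-1}}{(2\pi)^M}\prod_{j=1}^{M-1}(j!)^2 . \tag{2}
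$$

Thus $B_1=w(N)g(\nu)$. The exponent in $B_M$ is that of $M$ clusters of size $N/M$. For $A>0$ let

$$
S_A=\big\{\nu:\ \pi/6\le\arg\nu\le\pi/4,\quad \operatorname{Re}\nu^3\ge-A(\ln|\nu|+|N|)\big\}.
$$

The lower half-plane follows by complex conjugation.

**Theorem 2 (cluster expansion).** *Fix $A$, and fix $m$ large enough in terms of $A$. For $\nu\in S_A$ with $|\nu|$ large,*

$$
\Gamma(1-N)\,\overline{Z^N}=\sum_{M=1}^m(-1)^{M-1}B_M+O\Big(|\nu|^{-1/2}\max_{2\le M\le m}|B_M|\Big). \tag{3}
$$

*The same holds for $\Phi(\nu)$, with $N$ set to $0$ in $B_M$ and $S_A$.*

For example, let $N\to N_0\ne0$ with $\arg N_0=\pi/6$ and $\operatorname{Re}N^3=-x\,t^{-1}\ln t$. The term $B_M$ dominates when $24(M-1)^2M^2<x<24M^2(M+1)^2$, and then

$$
\frac{\overline{Z^N}}{\Gamma(1+N)\Phi(\nu)}\longrightarrow\frac{w(N_0/M)^{M^2}}{w(N_0)} .
$$

For $M\ge2$ the limit is not identically $1$. The angle $\pi/6$ in Theorem 1 is therefore optimal.

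**Theorem 3 (zeros and replica free energy).** *Put $\delta_M=M^{-2}-(M+1)^{-2}$.*

*(a) For every $M\ge1$ there is an infinite family of simple zeros of $\overline{Z^N}$, with $\arg\nu\to\pi/6$ and*

$$
-\operatorname{Re}\nu^3=12M^2(M+1)^2\Big[3\ln|\nu|-\ln(1+|N|)+\frac{\pi\operatorname{Im}N}{2M+1}\Big]+O(1). \tag{4}
$$

*It has $\delta_M\rho^3/24\pi+O(\rho)$ members with $|\nu|\le\rho$. Every zero in $S_A$ with $|\nu|$ large belongs to one of these families.*

*(b) As $\rho\to\infty$, the total number of zeros with $|\nu|\le\rho$ is $[1+o(1)]\rho^3/12\pi$. Moreover, on the circle $|\nu|=\rho$,*

$$
\int_{-\pi}^{\pi}\Big|\ln\big|\overline{Z^N}\big|-h(\nu)\Big|\,d\arg\nu=o(\rho^3),\qquad
h(\nu)=\begin{cases}\operatorname{Re}\nu^3/12,&|\arg\nu|\le\pi/6,\\ 0,&\text{otherwise.}\end{cases} \tag{5}
$$

By uniformity, Theorem 3 covers both $|N|\to\infty$ at fixed length and $t\to\infty$ at fixed $|N|$. In the second case $t^{-1}\ln|\overline{Z^N}|$ converges, in the mean on each circle, to $\operatorname{Re}N^3/24$ inside the sector and to $0$ outside.

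The zeros arise where consecutive exponentials balance. A similar mechanism is known to produce arrays of singularities of nonlinear differential equations near anti-Stokes lines [14].

## II. Mapping to clusters of complex size

We use three published results.

**(i) The Laplace transform** [4, 15]. For real $s$,

$$
F_\gamma(s)\equiv\overline{\exp(-Ze^{-\gamma s})}=\det[1-K_\gamma(s)],\qquad
K_\gamma(s;x,y)=\int_{\mathbb R}\frac{\operatorname{Ai}(x+q)\operatorname{Ai}(y+q)}{1+e^{\gamma(s-q)}}\,dq , \tag{6}
$$

where $K_\gamma$ acts on $L^2(0,\infty)$ and $0\le K_\gamma\le1$. At $\gamma=\infty$ the Fermi factor is a step function and $F_\infty$ is the TW distribution $F_2$.

**(ii) Integer moments** (derived in [1, 2]; see [16] for the rigorous version):

$$
\frac{\overline{Z^k}}{k!}=\sum_{M=1}^k\frac1{M!}\sum_{n_1+\dots+n_M=k}\int\prod_j\frac{dq_j}{2\pi n_j}e^{tn_j^3/24-tn_jq_j^2/2}\prod_{j<l}\frac{4(q_j-q_l)^2+(n_j-n_l)^2}{4(q_j-q_l)^2+(n_j+n_l)^2}.
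$$

The last product is at most $1$, and there are $2^{k-1}$ compositions of $k$. Hence

$$
\overline{Z^k}\le2^k\,k!\,e^{tk^3/24}. \tag{7}
$$

**(iii) The lower tail.** Theorem 1.1 of [10] implies, for $t\ge2$ and $x\ge0$,

$$
\operatorname{Prob}(\ln Z\le-\gamma x)\le Ce^{-cx^{5/2}} . \tag{8}
$$

By (7) and (8), $\overline{Z^N}$ is entire. Put $I_\gamma(\nu)=\Gamma(1-N)\overline{Z^N}=w(N)\overline{Z^N}/\Gamma(1+N)$ and $I_\infty=\Phi$. Euler's integral gives

$$
I_\gamma(\nu)=\nu\int_{\mathbb R}e^{\nu s}[1-F_\gamma(s)]\,ds,\qquad0<\operatorname{Re}\nu<1 . \tag{9}
$$

Next we write the kernel in the Mellin–Barnes form of [15]. Let $e_u(x)=e^{-ux}$. For a weight function $f$ define

$$
K[f](s)=\int_{\frac12+i\mathbb R}\frac{dn}{2\pi i}\int_{\mathbb R}\frac{dp}{2\pi}\,f(n)\,e^{n^3/12-np^2-sn}\;e_u\otimes e_v,\qquad u,v=\frac n2\pm ip . \tag{10}
$$

Here $\|e_u\otimes e_v\|_1=1/\operatorname{Re}n$, and the exponent equals $(u^3+v^3)/3-s(u+v)$. Inserting the contour integrals of the two Airy functions in (6) and integrating over $q$ gives

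$$
K_\gamma=K[f_\gamma],\qquad f_\gamma(n)=\frac{w(n/\gamma)}{n},\qquad f_\infty(n)=\frac1n .
$$

Let $d(n)$ be the distance from $n$ to $[1,\infty)$. Call $f$ **admissible** if it is holomorphic in $\{\operatorname{Re}n>0\}\setminus[1,\infty)$ and

$$
|f(n)|\le C|n|^4/d(n)\qquad(\operatorname{Re}n\ge\tfrac12).
$$

Estimates for admissible weights will depend on $f$ only through this constant. Since $|\sin\pi z|\ge2\operatorname{dist}(z,\mathbb Z)$, we have $|f_\gamma(n)|\le\pi/(2d(n))$ for $\operatorname{Re}n\ge\frac12$. So $f_\gamma$ is admissible uniformly in $\gamma$. For admissible $f$, (10) is an entire function of $s$ in trace norm.

Expand $\det(1-K[f])=\sum_M(-1)^MT_M$, with $T_M=\operatorname{Tr}K[f]^{\wedge M}$. Then

$$
T_M=\frac1{M!}\int\prod_{j=1}^M\frac{dn_j}{2\pi i}\frac{dp_j}{2\pi}f(n_j)e^{n_j^3/12-n_jp_j^2-sn_j}\;\det\Big[\frac1{u_j+v_l}\Big]_{j,l=1}^M .
$$

For $f=f_\gamma$ this is the $M$-cluster term of [1], with the sums over the cluster sizes $n_j/\gamma$ replaced by contour integrals.

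The first term is $T_1=\int\frac{dn}{2\pi i}f(n)g(n)e^{-sn}$. By Laplace inversion it contributes exactly $B_1$ to (9). Write

$$
R[f]=\sum_{M\ge2}(-1)^MT_M,\qquad R_\gamma=R[f_\gamma],\qquad\omega=e^{i\pi/3}.
$$

We claim that for $\pi/6\le\arg\nu<\pi/2$,

$$
I_\gamma(\nu)=B_1-\nu\Big(\int_{-\infty}^0+\int_0^{\omega\infty}\Big)e^{\nu s}R_\gamma(s)\,ds . \tag{11}
$$

Indeed, $R_\gamma$ grows at most polynomially as $s\to-\infty$ (Appendix C). For $0\le\arg s\le\pi/3$ and $|s|$ large, Lemma A1 gives

$$
|R_\gamma|\le C\|K_\gamma\|_1^2\le Ce^{-c|s|}+C|s|^{-2}\big|e^{-8s^{3/2}/3}\big| .
$$

So for small $|\nu|$ with $\pi/6<\arg\nu<\pi/2$, the positive half-axis in (9) can be rotated onto the ray $\omega\mathbb R_+$. On that ray $R_\gamma=O(|s|^{-2})$. Both sides of (11) are therefore analytic in the open wedge and continuous up to $\arg\nu=\pi/6$, which proves the claim.

## III. Replica partition function in the complex plane

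Write $r=|\nu|$. The main estimate is the following, proved in Appendices A and B.

**Proposition.** *Let $f$ be admissible and $\mu=0$, or let $f=f_\gamma$ and $\mu=1/\gamma$. Fix $A$ and $P\ge1$, and put $H=\ln r+\mu r$ and $d_0=2PH/r$. Suppose that $\pi/6\le\arg\nu\le\pi/4$ and $\operatorname{Re}\nu^3\ge-AH$. Fix $m$ large enough in terms of $P$. Then for large $r$,*

$$
\nu\int_{-d_0}^{\omega\infty}e^{\nu s}R[f](s)\,ds=\sum_{M=2}^m(-1)^MJ_M+O(re^{-PH}),\qquad |J_M|\le Cr^{3/2+4M-3M^2}\big|e^{\nu^3/12M^2}\big| .
$$

*If $f=f_\gamma$, then $J_M=B_M[1+O(r^{-1/2})]$.*

We shall also use the elementary estimate

$$
|w(z)|\asymp(1+|z|)e^{-\pi\operatorname{Im}z},\qquad \pi/12\le\arg z\le\pi/2 . \tag{12}
$$

### 1. Cluster expansion

Take $f=f_\gamma$ and $\mu=1/\gamma$, so that $H=\ln r+|N|$. The part $s<-d_0$ of (11) is $O(e^{-d_0\operatorname{Re}\nu})=O(e^{-PH})$. By (2) and (12), $|B_2|\ge c\,e^{-(A+17)H}$ in $S_A$. With $P=A+20$ all errors are thus $O(r^{-1/2}|B_2|)$, and the Proposition gives (3). The case $\gamma=\infty$ is included. This proves Theorem 2. ∎

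On the ray $\arg\nu=\pi/6$ the exponentials in (2) have modulus $1$. By (12), $|B_M/B_1|\le Cr^{-9}$ there for $2\le M\le m$. Hence

$$
\frac{\overline{Z^N}}{\Gamma(1+N)}=g(\nu)[1+O(r^{-9})],\qquad\Phi(\nu)=g(\nu)[1+O(r^{-9})]\qquad(\arg\nu=\pi/6,\ r\text{ large}). \tag{13}
$$

### 2. Uniform Tracy–Widom law

We first prove (1) on the ray $\arg\nu=\pi/6$. Put $\varepsilon=\pi^2/6\gamma^2$, so that

$$
\frac{1+\varepsilon\nu^2}{w(N)}=1+O(N^4),\qquad|N|\le1 . \tag{14}
$$

Let $r_0$ be a large constant. There are three cases.

*Case 1: $r\le r_0$.* From (9) and an integration by parts,

$$
I_\gamma(\nu)-(1+\varepsilon\nu^2)\Phi(\nu)=-\nu\int_{\mathbb R}e^{\nu s}\big(F_\gamma-F_\infty-\varepsilon F_\infty''\big)\,ds .
$$

For $\gamma\ge2(r_0+1)$, Lemma C shows that the right side is analytic and $O(\gamma^{-4})$ in the whole disc $r\le r_0$. With (14) this gives (1). For smaller $\gamma$, both terms in (1) are bounded, by (7).

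*Case 2: $r\ge r_0$ and $|N|\ge1$.* Here $r\ge\gamma$, so $r^{-9}\le\gamma^{-4}r^{-1}$, and (13) gives (1).

*Case 3: $r\ge r_0$ and $|N|\le1$.* For complex $|\zeta|\le4$ consider the weights

$$
f^\zeta(n)=\frac1n+\zeta n+\frac{\zeta^2}{\varepsilon^2}\Big(f_\gamma(n)-\frac1n-\varepsilon n\Big).
$$

They satisfy $f^0=f_\infty$ and $f^\varepsilon=f_\gamma$. They are uniformly admissible: for $|n|\le\gamma/2$ use the Taylor series of $w$, and for $|n|\ge\gamma/2$ use $\gamma\le2|n|$.

Apply the Proposition with $\mu=0$ and $P=4$. It shows that

$$
Q(\zeta)=\nu\int_{-d_0}^{\omega\infty}e^{\nu s}R[f^\zeta]\,ds
$$

is $O(r^{-5/2})$ in the disc $|\zeta|\le4$, where it is holomorphic. Cauchy's estimate gives $Q(\varepsilon)=Q(0)+\varepsilon Q'(0)+O(\gamma^{-4}r^{-5/2})$.

By (10), $\partial_\zeta K[f^\zeta]|_{\zeta=0}=K_\infty''$. The operator $K_\infty'=-\operatorname{Ai}(s+\cdot)\otimes\operatorname{Ai}(s+\cdot)$ has rank one, and a determinant is affine along a rank one direction. Therefore

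$$
\frac{d}{d\zeta}\det(1-K_\infty-\zeta K_\infty'')\Big|_{\zeta=0}=F_\infty'', \tag{15}
$$

and so $\partial_\zeta R[f^\zeta]|_{\zeta=0}=R_\infty''$.

On $s\le-d_0$, Lemma C gives $R_\gamma=R_\infty+\varepsilon R_\infty''+O(\gamma^{-4}(1+|s|)^C)$. This error contributes $O(\gamma^{-4}r^{-4})$ to (11).

Now integrate the term $R_\infty''$ in (11) by parts twice. There are no boundary terms: along the ray $R_\infty=O(|s|^{-2})$, and $R_\infty'=O(|s|^{-3/2})$ by Lemma A1 and Cauchy's estimate on circles of radius $|s|^{-1/2}$. We obtain

$$
I_\gamma-w(N)g=(1+\varepsilon\nu^2)(\Phi-g)+O(\gamma^{-4}r^{-5/2}).
$$

Divide by $w(N)$, and use (14) together with $\Phi-g=O(r^{-21/2})$ from (13). This gives (1).

*Interior of the sector.* At fixed $t$ put

$$
D(\nu)=\Big[\frac{\overline{Z^N}}{\Gamma(1+N)}-\Phi(\nu)\Big]e^{-\nu^3/12}(1+\nu)^{5/2}.
$$

We have shown that $|D|\le C\gamma^{-4}$ on both boundary rays. By (7), Hölder's inequality and the standard bound $1-F_\infty(s)\le Ce^{-4s^{3/2}/3}$ for $s\ge0$, the function $D$ has order at most $3$ in the sector and is $e^{o(\nu^3)}$ on the positive axis.

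For any $\epsilon>0$, the function $De^{-\epsilon\nu^3}$ is then bounded on the sides of each half-sector. These have opening $\pi/6$, so the Phragmén–Lindelöf principle shows that it is bounded in the whole sector. It is therefore bounded by its supremum on the two outer rays, where $|e^{-\epsilon\nu^3}|=1$. Letting $\epsilon\to0$ proves (1).

For the last assertion of Theorem 1, apply the same argument in $\{|\arg\nu|\le\pi/6,\ r\ge1\}$ to $[\overline{Z^N}/\Gamma(1+N)-g]e^{-\nu^3/12}\nu^{21/2}$ and to $[\Phi-g]e^{-\nu^3/12}\nu^{21/2}$. The boundary bounds come from (13) and Case 1. ∎

### 3. Zeros

By (2) and (12), for $M\le m$,

$$
\ln|B_M|=\frac{\operatorname{Re}\nu^3}{12M^2}-M^2\big[3\ln r-\ln(1+|N|)\big]-\pi M\operatorname{Im}N+\tfrac32\ln r+O(1). \tag{16}
$$

In $S_A$, for large $r$, this sequence is concave in $M$, with second differences at most $-3\ln r$. So apart from the largest term and at most one of its neighbours, every term is smaller than the largest by a factor $r^{-3/2}$ or less.

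Let $\Lambda_M$ be a holomorphic branch of $\ln(B_M/B_{M+1})$ in $\pi/12<\arg\nu<\pi/4$. Then

$$
\Lambda_M=\frac{\delta_M\nu^3}{12}+O(r),\qquad\frac{d\Lambda_M}{d(\nu^3)}=\frac{\delta_M}{12}+O(r^{-2}).
$$

As a function of $\nu^3$, it is thus univalent far out in this wedge. It takes each value $2\pi ik$, with $k$ a large positive integer, exactly once, at a point with $r^3=24\pi k/\delta_M+O(k^{1/3})$.

By (16), the condition $\operatorname{Re}\Lambda_M=O(1)$ is exactly (4). Hence the neighbourhood $|\Lambda_M-2\pi ik|\le1$ lies in $S_A$ for a suitable $A$. There (3) reads

$$
(-1)^{M-1}I_\gamma/B_{M+1}=e^{\Lambda_M}-1+O(r^{-1/2}).
$$

By Rouché's theorem this neighbourhood contains exactly one zero, which is simple and has $\Lambda_M=2\pi ik+O(r^{-1/2})$.

Conversely, at a zero in $S_A$ the largest term of (3) must be cancelled by a neighbour. So $e^{\Lambda_M}=1+O(r^{-1/2})$ for some $M<m$, and the zero is one of those just found. This proves Theorem 3(a).

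For part (b) we first show that everywhere

$$
\ln\big|\overline{Z^N}\big|\le h(\nu)+C(1+r^{5/3}). \tag{17}
$$

- In the sector this follows from Theorem 1 and Stirling's formula.
- For $\operatorname{Re}\nu\le1$, use $|\overline{Z^N}|\le\overline{Z^{\operatorname{Re}N}}$, the bound (8), and Theorem 1 at $\nu=1$.
- For $\operatorname{Re}\nu\ge1$ and $\pi/6\le|\arg\nu|<\pi/2$, formula (11) gives $|I_\gamma|\le Cr$, and $1/\Gamma$ is entire of order one.

Let $\mathcal N(\rho)$ count the zeros with $|\nu|\le\rho$. Since $\overline{Z^0}=1$, Jensen's formula says that the mean of $\ln|\overline{Z^N}|$ over the circle $|\nu|=\rho$ equals $\int_0^\rho\mathcal N(x)\,dx/x$.

By (17), this mean is at most $\rho^3/36\pi+O(\rho^{5/3})$. The first $m$ families and their conjugates show that it is at least $[1-(m+1)^{-2}]\rho^3/36\pi-O(\rho)$. As $m$ is arbitrary, the mean is $[1+o(1)]\rho^3/36\pi$, which is also the mean of $h$.

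Together with the one-sided bound (17), this gives (5). Since $\mathcal N$ is monotone, it also gives $\mathcal N(\rho)=[1+o(1)]\rho^3/12\pi$. ∎

## IV. Conclusions

The Tracy–Widom law describes the replica partition function far beyond the window $|N|\sim t^{-1/3}$. Up to the factor $\Gamma(1+N)$, it holds uniformly in the sector $|\arg N|\le\pi/6$ and fails immediately outside.

The non-commutation of the limits $N\to0$ and $L\to\infty$ is a Lee–Yang phenomenon. Zeros condense on the rays $\arg N=\pm\pi/6$ and pinch the real axis at $N=0$. The multi-cluster Bethe states, which are exponentially small at positive integer $N$, dominate in turn between the curves of zeros.

The proofs take the Laplace transform (6) as input, so they do not recover the law of $Z$ from its integer moments. For fixed $N$ outside the sector, only the leading order in $t$ has been determined. The next order there remains open.

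## Appendix A: Cluster terms at complex $s$

Let $\eta=1/100$ and $E(s)=e^{-4s^{3/2}/3}$. Let $\Sigma$ be the set where $|\arg s-\pi/3|\le\eta$ and $|s|$ exceeds a large constant. For $s\in\Sigma$ put

$$
u=\sqrt s+\xi,\qquad v=\sqrt s+\xi',\qquad q(\xi)=\sqrt s\,\xi^2+\xi^3/3,\qquad U_s=\omega\sqrt s\,[-\tfrac1{10},\tfrac1{10}],
$$

and define the holomorphic family

$$
K^\sharp(s)=E(s)\int_{U_s\times U_s}\frac{d\xi\,d\xi'}{(2\pi i)^2}\,f(u+v)\,e^{q(\xi)+q(\xi')}\,e_u\otimes e_v .
$$

The segment $U_s$ is within an angle $\eta/2$ of the imaginary axis. Within this angle, and for $|\xi|\le|s|^{1/2}/10$,

$$
\operatorname{Re}q(\xi)\le-\tfrac12|s|^{1/2}|\xi|^2 . \tag{A.1}
$$

In the disc $|n-2\sqrt s|\le\frac25|s|^{1/2}$ we have $\operatorname{Im}n\ge\frac12|s|^{1/2}$, so $|f(n)|\le C|s|^{3/2}$ there. In particular $\|K^\sharp\|_1\le C|s|^{1/2}|E|$.

### 1. The kernel

**Lemma A1.** *For $0\le\arg s\le\pi/3+\eta$ and $|s|$ large,*

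$$
\|K_\gamma\|_1\le Ce^{-c|s|}+C|E|/|s| .
$$

*For admissible $f$ and $s\in\Sigma$,*

$$
\|K[f]-K^\sharp\|_1\le Ce^{-c|s|}(1+|E|).
$$

*Proof.* Write $2\sqrt s=a+ib$ and $n=x+iy$. Move the $n$ contour in (10) to the union of three pieces:

$$
\{x=\tfrac12,\ y\le\tfrac1{10}\},\qquad\{\tfrac12\le x\le a,\ y=\tfrac1{10}\},\qquad\{x=a,\ y\ge\tfrac1{10}\}.
$$

No singularity is crossed, and $d(n)\ge1/10$ on the new contour. We have

$$
\operatorname{Re}(n^3/12-sn)=x^3/12-xy^2/4-x\operatorname{Re}s+y\operatorname{Im}s .
$$

Also $\operatorname{Re}s\ge0.49|s|$ and $a^2=2(|s|+\operatorname{Re}s)$, so $x^2/12-\operatorname{Re}s\le-0.24|s|$ for $x\le a$. On the first two pieces the real part above is therefore at most $-0.02|s|-y^2/8$. They contribute $O(e^{-c|s|})$ in trace norm.

On the third piece the exponential in (10) has modulus $|E|e^{-a(y-b)^2/4-ap^2}$. Since $f_\gamma$ is bounded there, the first claim follows.

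For $s\in\Sigma$, parametrize the third piece by the purely imaginary variables $\xi,\xi'$. The region outside $|\xi|,|\xi'|\le|s|^{1/2}/10$ contributes $O(|E|e^{-c|s|^{3/2}})$. By (A.1), rotating the two remaining segments onto $U_s$ costs the same amount. ∎

### 2. A fixed number of clusters

**Lemma A2.** *For $s\in\Sigma$ and fixed $M$,*

$$
T_M=E^Ma_M+O\big(e^{-c|s|}(1+|E|)^M\big),
$$

*where $a_M$ is holomorphic and $|a_M|\le C|s|^{2M-3M^2/2}$. For $f=f_\gamma$,*

$$
a_M(s)=\frac{\prod_{j=1}^{M-1}(j!)^2}{(2\pi)^M}\left[\frac{w(2\sqrt s/\gamma)}{(2\sqrt s)^3}\right]^{M^2}\big[1+O(|s|^{-1/4})\big]. \tag{A.2}
$$

*Proof.* Define $a_M$ by $E^Ma_M=\operatorname{Tr}(K^\sharp)^{\wedge M}$. The error term follows from Lemma A1 and the bound $\|X^{\wedge M}-Y^{\wedge M}\|_1\le C\|X-Y\|_1(\|X\|_1+\|Y\|_1)^{M-1}$. Symmetrizing over the $v_j$ gives

$$
a_M=\frac1{(M!)^2}\int_{U_s^{2M}}\prod_j\frac{d\xi_jd\xi_j'}{(2\pi i)^2}e^{q(\xi_j)+q(\xi_j')}\,\det[f(u_j+v_l)]\,\det\Big[\frac1{u_j+v_l}\Big].
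$$

Let $\Delta$ denote the Vandermonde determinant. The second determinant equals $\Delta(\xi)\Delta(\xi')/\prod_{j,l}(u_j+v_l)$.

The first equals $\Delta(\xi)\Delta(\xi')$ times a determinant of divided differences of $f$. By Cauchy's estimate its $(j,l)$ entry is $O(|s|^{(5-j-l)/2})$, so this determinant is $O(|s|^{(4M-M^2)/2})$.

By (A.1), each of the two integrals of $|\Delta|^2\prod_j|e^{q(\xi_j)}|$ is $O(|s|^{-M^2/4})$. Multiplying these estimates gives the bound on $a_M$.

For $f=f_\gamma$ put $S(n)=1/f_\gamma(n)=(\gamma/\pi)\sin(\pi n/\gamma)$. The trigonometric Cauchy identity reads

$$
\det[f_\gamma(u_j+v_l)]=\prod_{j<l}S(\xi_j-\xi_l)S(\xi_j'-\xi_l')\,\prod_{j,l}f_\gamma(u_j+v_l).
$$

Uniformly in $\gamma\ge1$, we have $S(z)/z=1+O(|z|e^{\pi|z|})$, and $|f_\gamma'/f_\gamma|\le\pi/\gamma+1/\operatorname{Im}n\le C$ in the disc above. The Gaussian factor confines $\xi_j,\xi_j'$ to the scale $|s|^{-1/4}$.

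With relative error $O(|s|^{-1/4})$ we may therefore replace $S(\xi_j-\xi_l)$ and $S(\xi_j'-\xi_l')$ by their arguments, replace $u_j+v_l$ by $2\sqrt s$, drop the cubic terms, and extend the contours to infinity. What remains is the square of Mehta's integral

$$
\int_{\mathbb R^M}\Delta(\alpha)^2\prod_j e^{-\sqrt s\,\alpha_j^2}\frac{d\alpha_j}{2\pi}=(2\pi)^{-M/2}(2\sqrt s)^{-M^2/2}\prod_{j=1}^Mj! ,
$$

multiplied by $(M!)^{-2}[f_\gamma(2\sqrt s)/2\sqrt s]^{M^2}$. This is (A.2). ∎

### 3. Many clusters

Let $\mu$ be as in the Proposition, and put $\ell(s)=\ln|s|+\mu|s|^{1/2}$.

**Lemma A3.** *For every $D\ge0$ there is $D'$ with the following property. If $s\in\Sigma$, $|E(s)|\le e^{D\ell(s)}$ and $m\ge D'$, then*

$$
\sum_{M>m}|T_M|\le C_m\,e^{(D'-m)\ell(s)} .
$$

*Proof.* We approximate $K^\sharp$ by an operator of rank at most $k$ in two ways.

First, in $e_u(x)=e^{-\sqrt sx}e^{-\xi x}$ keep only $k$ Taylor terms of $e^{-\xi x}$. Since $|\xi|\sim|s|^{-1/4}$ and $x\sim|s|^{-1/2}$, the trace norm of the error is at most $C_k|s|^{1/2}|E|\,|s|^{-3k/4}$.

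Second, if $f=f_\gamma$ with $\gamma<\infty$, use

$$
f_\gamma(n)=-\frac{2\pi i}\gamma\sum_{j=0}^{k-1}e^{i\pi(2j+1)n/\gamma}+e^{2\pi ikn/\gamma}f_\gamma(n).
$$

Each term of the sum factorizes in $u$ and $v$, so it gives a rank one operator. The error is at most $C|s|^{1/2}|E|\,e^{-\pi k|s|^{1/2}/\gamma}$.

The better of the available approximations has error at most $C_k|s|^{1/2}|E|e^{-k\ell/3}$. Fix $k\ge3(D+2)$. By Lemma A1, the singular values of $K[f]$ beyond the $k$-th then have sum at most $Ce^{-\ell}$, while $\|K[f]\|_1\le Ce^{(D+1)\ell}$.

Now $|T_M|$ is at most the $M$-th elementary symmetric function of the singular values [17]. So for $M\ge k$,

$$
|T_M|\le\sum_{j=0}^k\big(Ce^{(D+1)\ell}\big)^j\frac{(Ce^{-\ell})^{M-j}}{(M-j)!}.
$$

Summing over $M>m$ proves the lemma with $D'=k(D+2)$. ∎

## Appendix B: Integration over $s$

We prove the Proposition. Note that $H\le2r$, $d_0\le4P$ and $\operatorname{Re}\nu^3=O(r)$. In particular $\arg\nu\to\pi/6$ as $r\to\infty$.

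### 1. Truncation of the cluster sum

Integrate along the polygonal path

$$
-d_0\ \longrightarrow\ -d_0+r^2\omega\ \longrightarrow\ r^2\omega\ \longrightarrow\ \omega\infty .
$$

Since $\operatorname{Re}(\nu\omega)\le0$, we have $|e^{\nu s}|\le e^{-PH}$ on the first leg and $|e^{\nu s}|\le1$ on the other two.

Let $s_1=-d_0+\rho_1\omega$, where $\rho_1$ is a large constant depending on $P$. Up to $s_1$ the function $R[f]$ is bounded, so this part of the integral is $O(e^{-PH})$. Beyond $s_1$ the path lies in $\Sigma$.

On the last leg $|E|=1$. On the first two legs $\ln|E|\le3d_0|s|^{1/2}$. Since $y/\ln y$ is increasing for $y\ge e$, we have $|s|^{1/2}r^{-1}\ln r\le\ln|s|$ there. Hence $|E|\le e^{6P\ell}$ on the whole path beyond $s_1$.

Take $D=6P$ and $m\ge D'+2P+4$. Lemmas A2 and A3 give

$$
R[f]=\sum_{M=2}^m(-1)^ME^Ma_M+O\big(e^{-(2P+4)\ell}\big).
$$

On the last two legs $\ell\ge H/2$. The error term therefore integrates to $O(e^{-PH})$ on every leg. It remains to evaluate, for each $2\le M\le m$,

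$$
\nu\int_{s_1}^{\omega\infty}e^{\nu s-4Ms^{3/2}/3}\,a_M(s)\,ds . \tag{B.1}
$$

### 2. The saddle point

Put $s=(\nu/2M)^2z^2$ and $\lambda=\nu^3/12M^2$. The exponent in (B.1) becomes $\lambda G(z)$, where

$$
G(z)=3z^2-2z^3=1-(z-1)^2(2z+1).
$$

Here $\operatorname{Im}\lambda\asymp r^3$ and $\operatorname{Re}\lambda=O(r)$. With $\kappa=\eta/4$, consider the curve

$$
z=x+iy,\qquad y=\kappa x\max(1-x,-1),\qquad x>0 .
$$

Its image in the $s$ plane has $|\arg s-\pi/3|<\eta$. From $\operatorname{Im}G=6y(x-x^2+y^2/3)$ we find

$$
\operatorname{Im}G\ge5\kappa x^2(1-x)^2\quad(x\le2),\qquad\operatorname{Im}G\ge2\kappa x^3\quad(x\ge2).
$$

For large $r$ it follows that

$$
\operatorname{Re}(\lambda G)\le-\kappa r|s|/8\quad(x\le\tfrac12),\qquad
\operatorname{Re}[\lambda(G-1)]\le-cr^3(1-x)^2(1+x)\quad(x\ge\tfrac12). \tag{B.2}
$$

Deform the path in (B.1) so that it runs from $s_1$ horizontally to the left until it meets this curve, and then follows the curve. The arcs at infinity do not contribute. On them $a_M=O(|s|^{-2})$, and the exponent has non-positive real part once $|s|\ge r^2$.

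The horizontal piece has bounded length and contributes $O(re^{-PH})$. By (B.2), so does the piece $x\le1/2$, provided $\rho_1$ was chosen large enough in terms of $P$.

Define $J_M$ as the contribution of $x\ge1/2$. By (B.2) and Lemma A2,

$$
|J_M|\le C\,r\cdot r^2\cdot r^{-3/2}\cdot r^{4M-3M^2}|e^\lambda| ,
$$

which is the asserted bound.

Finally let $f=f_\gamma$. On this part of the curve $2\sqrt s=\nu z/M$, and $f_\gamma'/f_\gamma$ is bounded. The explicit factor in (A.2) thus differs from its value at $z=1$ by a factor $\exp O(r|z-1|)$. By (B.2) the integral is concentrated on $|z-1|\lesssim r^{-3/2}$. Laplace's method gives

$$
J_M=\nu\cdot\frac{\nu^2}{2M^2}\sqrt{\frac{\pi}{3\lambda}}\;e^{\lambda}\,a_M\Big(\frac{\nu^2}{4M^2}\Big)\big[1+O(r^{-1/2})\big].
$$

The prefactor is $\sqrt\pi\,\nu^{3/2}/M$. Substituting (A.2) yields $J_M=B_M[1+O(r^{-1/2})]$. ∎

## Appendix C: Fredholm determinant on the real axis

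**Lemma C.** *For $s\le0$ and $\gamma\ge1$,*

$$
|R_\gamma|\le C(1+|s|)^C,\qquad|R_\gamma-R_\infty-\varepsilon R_\infty''|\le C\gamma^{-4}(1+|s|)^C .
$$

*For every $\rho\ge1$, $\gamma\ge2\rho$ and real $s$,*

$$
|F_\gamma-F_\infty-\varepsilon F_\infty''|\le C_\rho\,\gamma^{-4}e^{-\rho|s|}.
$$

*Proof.* In the strip $0\le\operatorname{Re}z\le1/2$,

$$
|w(z)|\le C,\qquad|w(z)-1|\le C|z|^2,\qquad|w(z)-1-\pi^2z^2/6|\le C|z|^4 .
$$

In (10) take $\operatorname{Re}n=1/(2+|s|)$ if $s\le0$, and $\operatorname{Re}n=\rho$ if $s>0$. For $X=K_\gamma-K_\infty$ this gives

$$
\|K_\gamma\|_1\le W,\qquad\|X\|_1\le\gamma^{-2}W,\qquad\|X-\varepsilon K_\infty''\|_1\le\gamma^{-4}W, \tag{C.1}
$$

where $W=C(1+|s|)^C$ for $s\le0$ and $W=C_\rho e^{-\rho s}$ for $s>0$.

Let $0\le Y\le1$ be trace class, with eigenvalues $y_j$. In its eigenbasis, for any trace class $X$,

$$
\det(1-Y-\theta X)=\sum_J(-\theta)^{|J|}\det X_{J\times J}\prod_{j\notin J}(1-y_j),
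$$

where $J$ runs over finite sets of indices. The $k$-th derivative at $\theta=0$ is therefore bounded by $(e\|X\|_1)^ke^{-\operatorname{Tr}Y}$.

Every $Y$ on the segment from $K_\infty$ to $K_\gamma$ satisfies $\frac12K_\infty\le Y\le1$, because the Fermi factor is at least half the step function. Taylor's formula along this segment, with (15) and (C.1), gives

$$
|F_\gamma-F_\infty-\varepsilon F_\infty''|\le C\gamma^{-4}(W+W^2)\,e^{-\frac12\operatorname{Tr}K_\infty(s)} .
$$

The Airy asymptotics give $\operatorname{Tr}K_\infty(s)\ge c|s|^{3/2}$ for $s\le-1$. This proves the last claim. The first two follow from $R_\gamma=F_\gamma-1+\operatorname{Tr}K_\gamma$ and (C.1). ∎
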